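# A short proof of Thurston's theorem on entropy in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurston proved that the positive entropies of postcritically finite interval maps are exactly the logarithms of the weak Perron numbers greater than 1. We give a short elementary proof, including realization by polynomials. It uses no invariant cones, no blow-up of orbits and no realization theorem for polynomials. The same arithmetic lemma gives a one-page proof of Thurston's companion theorem on free group automorphisms.

## 1. Introduction

A real algebraic integer $\lambda>1$ is *weak Perron* if all its conjugates have modulus at most $\lambda$. It is *Perron* if all its other conjugates have modulus less than $\lambda$.

A continuous interval map is *postcritically finite* if it has finitely many turning points (interior local extrema), each with a finite forward orbit. For a polynomial we require this of all critical points.

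A *Markov set* for an interval map $f$ is a finite set $X$ that contains the endpoints and the turning points and satisfies $f(X)\subset X$. A *$\lambda$-zigzag* is a continuous piecewise linear self-map of a compact interval that has slopes $\pm\lambda$ and has a Markov set.

**Theorem 1** (Thurston [T, Theorem 1.2]). *For $\lambda>1$ the following are equivalent.*

- (a) *$\log\lambda$ is the topological entropy of a postcritically finite self-map of $[0,1]$.*
- (b) *$\lambda$ is weak Perron.*
- (c) *There is a $\lambda$-zigzag.*
- (d) *$\log\lambda$ is the topological entropy of a postcritically finite polynomial map $P:[0,1]\to[0,1]$ all of whose complex critical points lie in $(0,1)$.*

The implication (d)⇒(a) is trivial. The others are proved in Sections 2–5. Section 6 proves the second main theorem of [T], on train track maps.

### Previous proofs

The only earlier proof of Theorem 1 that I know is Thurston's [T, §§3–5]. The 2026 survey [RZ] follows it.

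The polynomial clause is stated in [T] without a separate argument. It can be deduced from general realization theorems based on Thurston's pullback map; see [MS, §II.4], [BMS] and [vS].

Thurston's proof of the train track theorem was corrected and completed by Dickmann, Domat, Hill, Kwak, Ospina, Patel and Rechkin [D+].

### What is new

The theorems are Thurston's. The contribution is the proof, which makes the following replacements.

| Step | Previously | Here |
|---|---|---|
| Arithmetic | An invariant rational polyhedral cone, finite generation of its lattice semigroup, and a contraction argument in that semigroup | Round one eigenvector (Lemma 2) |
| Slope $\lambda^N$ | A characterization of incidence matrices | An explicit row of tents (Lemma 3) |
| From $\lambda^N$ to $\lambda$ | Blow up an infinite orbit, using the period-doubling cascade for Perron numbers and a density statement about tent maps for weak Perron numbers | One three-line formula (Lemma 4) |
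| Polynomials | Construct polynomials with prescribed critical values, then find a fixed point of the pullback map | Apply Brouwer's theorem to an explicit map (Section 5) |
| Train tracks | Star maps with a permutation condition, seven-edge prototypes and, in [D+], Stallings folds | A four-line substitution and three identities (Section 6) |

Several ideas are borrowed.

- Using the dominant eigendirection to obtain nonnegative integer combinations is due to Lind [L]. We do not use his theorem.
- Working modulo 2, the argument for Lemma 1, the trimming in Section 2, and splitting the edges of a star come from [T].
- The case $N=2$ of Lemma 4 is a constant-slope form of the classical square root construction for interval maps.
- The smallest-gap estimate in Section 5 is modelled on [MS, §II.4] and [vS]. Combining Brouwer's theorem with a nearest-point projection is standard for variational inequalities [HS].

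### Standard facts used

We use the Perron–Frobenius theorem, Brouwer's fixed point theorem and two textbook facts about the topological entropy $h$.

**(E1)** If $f$ is a continuous self-map of a compact metric space $I$, its restriction to $\bigcap_k f^k(I)$ has the same entropy as $f$ [W, Chapter 8].

**(E2)** Let $f$ be a continuous self-map of a finite graph that sends vertices to vertices and is locally injective inside each edge. An example is an interval map, with the interval subdivided at a Markov set. Let $A_{ij}$ be the number of times the image of edge $i$ crosses edge $j$. Then $h(f)=\log\rho(A)$, where $\rho$ is the spectral radius ([ALM]; see also [D+, §2]).

By Perron–Frobenius, $\rho(A)$ is an eigenvalue of the integer matrix $A$. Its conjugates are therefore eigenvalues too, so $\rho(A)$ is weak Perron whenever it exceeds 1.

If $f$ multiplies the length of every edge by $\lambda$, the lengths form a positive eigenvector, so $\rho(A)=\lambda$. In particular, a $\lambda$-zigzag has entropy $\log\lambda$.

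## 2. Necessity: (a)⇒(b)

By (E1) we may assume that $f$ maps its interval onto itself. This interval is nondegenerate because $h(f)>0$.

Let $Q$ be the finite union of the forward orbits of the turning points, including the turning points themselves. Let $E$ be the set of endpoints not in $Q$.

A preimage of a point of $E$ is an extremum of $f$ and is not in $Q$, so it belongs to $E$. Hence $E\subset f(E)$, and since $E$ is finite, $f(E)=E$. Thus $Q\cup E$ is a Markov set, and $e^{h(f)}$ is weak Perron by (E2). ∎

## 3. Arithmetic

**Lemma 1.** *Some power of a weak Perron number $\lambda$ is Perron.*

*Proof.* Let $S$ be the set of conjugates of modulus $\lambda$, and let $s=|S|$. Since $S$ is closed under complex conjugation, its product is $\pm\lambda^s$.

Let $\sigma$ be a Galois automorphism with $|\sigma(\lambda^s)|=\lambda^s$. The $s$ conjugates in $\sigma(S)$ then have a product of modulus $\lambda^s$, which forces $\sigma(S)=S$. Hence $\sigma(\lambda^s)=\lambda^s$. So $\lambda^s$ is Perron. ∎

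**Lemma 2.** *Let $\lambda$ be weak Perron. There are an integer $N\ge2$, a finite nonempty set $V$ of positive reals, and a map $x\mapsto x'$ from $V$ to $V$ with the following property. Put $0'=0$. For every pair $x<y$ in $V\cup\{0\}$ there are integers $n_z\ge1$ such that*

$$\lambda^N(y-x)=x'+y'+2\sum_{z\in V}n_z\,z. \tag{1}$$

*Proof.* By Lemma 1 we may assume that $\lambda$ is Perron, of degree $d$. Let $R=\mathbb Z[\lambda]$. For $x\in R$, write $[x]\in\mathbb Z^d$ for its coordinates in the basis $1,\lambda,\dots,\lambda^{d-1}$.

The matrix of multiplication by $\lambda$ has the conjugates of $\lambda$ as its eigenvalues. The eigenvalue $\lambda$ is simple and strictly dominant, with left eigenvector $(1,\lambda,\dots,\lambda^{d-1})$. Let $v\in\mathbb R^d$ be the right eigenvector with $\sum v_i\lambda^i=1$. Then

$$\lambda^{-N}[\lambda^Nx]\longrightarrow x\,v\qquad(x\in R,\ N\to\infty). \tag{2}$$

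Fix a real number $t>1+\lambda+\dots+\lambda^{d-1}$. Let $u\in R$ have the integer coordinates $u_i$ determined by $tv_i-1\le u_i<tv_i$. Then $u\ge t-\sum\lambda^i>0$, and all coordinates of $tv-[u]$ are positive.

Let $V$ consist of $u$, the basis elements $\lambda^i$, and the elements of $R$ whose coordinates all lie in $\{1,2\}$. These last elements represent every class modulo $2R$. So for each $N$ and each $x\in V$ we can choose $x'\in V$ with

$$x'\equiv\lambda^Nx\pmod{2R}.$$

Fix $x<y$ in $V\cup\{0\}$, and put

$$w=\frac{\lambda^N(y-x)-x'-y'}{2}-\sum_{z\in V}z,\qquad k=\left\lfloor\frac{\lambda^N(y-x)}{2t}\right\rfloor .$$

The congruences show that $w\in R$. As $N\to\infty$, the elements $x',y'$ stay in a fixed finite set and $k\to\infty$. So (2) gives

$$\frac{[w-ku]}{k}\longrightarrow tv-[u].$$

For large $N$, therefore, $w-ku$ has positive coordinates and is a sum of basis elements. Thus $w$ is a sum of elements of $V$, which is (1). There are finitely many pairs $x<y$, so one large $N$ works for all of them. ∎

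## 4. Zigzags: (b)⇒(c)

**Lemma 3.** *If $\lambda$ is weak Perron, there is a $\lambda^N$-zigzag for some $N\ge2$.*

*Proof.* Take the data of Lemma 2, and let $x<y$ be consecutive points of $V\cup\{0\}$. Consider the walk that goes from $x'$ down to $0$, makes $n_z$ round trips from $0$ to $z$ for each $z\in V$, and then goes up to $y'$. By (1) its length is $\lambda^N(y-x)$.

Define $g$ on $[x,y]$ by following this walk at speed $\lambda^N$. The pieces agree at common endpoints, so $g$ is a continuous self-map of $[0,\max V]$ with slopes $\pm\lambda^N$. Its graph is a row of tents.

The map $g$ sends $V\cup\{0\}$ and all its turning points into $V\cup\{0\}$. These points together form a Markov set. ∎

**Lemma 4.** *Let $\lambda>1$ and $N\ge2$, and suppose that $\lambda\ge2$ or $N=2$. If there is a $\lambda^N$-zigzag, then there is a $\lambda$-zigzag.*

*Proof.* For $b>1$, an increasing affine change of coordinate turns the given map into a $\lambda^N$-zigzag $g$ of $[1,b]$. It satisfies $g(1)=1+\theta(b-1)$, where $\theta\in[0,1]$ does not depend on $b$. We choose $b\in(1,\lambda)$ so that

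$$2\lambda^{N-1}b-\lambda^N=1+\theta(b-1). \tag{3}$$

Such a $b$ exists by the intermediate value theorem. At $b=\lambda$, the left side is $\lambda^N$ and the right side is at most $\lambda$. At $b=1$, the right side is $1$ and the left side is $\lambda^{N-1}(2-\lambda)$. This is less than 1: it is at most $0$ if $\lambda\ge2$, and it equals $1-(\lambda-1)^2$ if $N=2$.

Put $c=\lambda^{N-2}b$, so that $1<c<\lambda^{N-1}$, and define

$$f(x)=\begin{cases}\lambda x,&1\le x\le c,\\ \lambda(2c-x),&c\le x\le\lambda^{N-1},\\ g(x/\lambda^{N-1}),&\lambda^{N-1}\le x\le\lambda^{N-1}b.\end{cases}$$

By (3), $f$ is continuous. It has slopes $\pm\lambda$ and maps $[1,\lambda^{N-1}b]$ into itself.

Let $X$ be a Markov set for $g$. Then $f$ maps

$$X\to\lambda X\to\dots\to\lambda^{N-1}X\to X.$$

The union of these sets contains both endpoints, the points $c$ and $\lambda^{N-1}$, and the turning points of the third piece. So it is a Markov set for $f$. ∎

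*Proof of (b)⇒(c).* Choose $k\ge0$ with $\nu=\lambda^{2^k}\ge2$. The number $\nu$ is weak Perron, so Lemma 3 gives a $\nu^N$-zigzag. Lemma 4 then gives a $\nu$-zigzag. Applying Lemma 4 another $k$ times with $N=2$ gives a $\lambda$-zigzag. ∎

## 5. Polynomials: (c)⇒(d)

Let $f$ be a $\lambda$-zigzag with Markov set $p_0<\dots<p_n$. Write $f(p_i)=p_{\varphi(i)}$ and $J_i=[p_{i-1},p_i]$. Let $T\subset\{1,\dots,n-1\}$ be the set of indices of the turning points.

Write $i\to j$ if $f(J_i)\supset J_j$. Call $i$ *critical* if an endpoint of $J_i$ is a turning point.

Every index $i$ leads to a critical index by a chain of arrows, possibly empty. Otherwise no $f^k(J_i)$ would contain a turning point, and $f^k(J_i)$ would have length $\lambda^k|J_i|$ for all $k$, which is impossible. A shortest such chain has at most $n-1$ arrows.

**The equations.** For positive $\delta_1,\dots,\delta_n$ with sum 1, put $x_0=0$ and

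$$x_i=\delta_1+\dots+\delta_i,\qquad q(x)=\prod_{j\in T}(x-x_j),\qquad r_i(\delta)=\frac{|x_{\varphi(i)}-x_{\varphi(i-1)}|}{\int_{x_{i-1}}^{x_i}|q|}.$$

Each $r_i$ is positive and continuous. It suffices to find $\delta$ for which all the $r_i$ have a common value $a$. Indeed, set

$$P(x)=x_{\varphi(0)}\pm a\int_0^xq,$$

with the sign chosen so that $P$ on $[x_0,x_1]$ and $f$ on $J_1$ are monotone in the same direction. Since $q$ changes sign exactly at the $x_j$ with $j\in T$, the same then holds for every $[x_{i-1},x_i]$ and $J_i$. The equations $r_i=a$ now give $P(x_i)=x_{\varphi(i)}$, by induction on $i$.

Thus $P$ maps $[0,1]$ into itself. Its complex critical points are the $x_j$ with $j\in T$, which lie in $(0,1)$ and have finite orbits. It has the same transition matrix as $f$, so $h(P)=\log\lambda$ by (E2).

**Solving the equations.** Put $K=(3n)^n$ and $\varepsilon=K^{-2n}<1/n$. Let

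$$\Delta=\Big\{\delta\in\mathbb R^n:\ \delta_i\ge\varepsilon,\ \sum\delta_i=1\Big\}.$$

Send $\delta\in\Delta$ to the point of $\Delta$ nearest to $\delta+r(\delta)$. This map is continuous, so by Brouwer's theorem it has a fixed point $\delta$. At the fixed point, $\langle r(\delta),\eta-\delta\rangle\le0$ for all $\eta\in\Delta$.

If $\delta_i>\varepsilon$, we may form $\eta$ by moving a little mass from coordinate $i$ to any coordinate $j$, and this gives $r_j\le r_i$. Hence

$$r_i=a:=\max_j r_j\qquad\text{whenever }\delta_i>\varepsilon. \tag{4}$$

It remains to show that $m=\min_i\delta_i$ exceeds $\varepsilon$.

Some $\delta_i$ is at least $1/n$. On the middle third of that interval $[x_{i-1},x_i]$ we have $|q|\ge(3n)^{-(n-1)}$. So the denominator of $r_i$ is at least $1/K$, while the numerator is at most 1. By (4), $a\le K$.

Next, $|q|\le1$ on $[0,1]$, and $|q|\le\delta_i$ on $[x_{i-1},x_i]$ if $i$ is critical. Every arrow $i\to j$ therefore gives

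$$\delta_j\le|x_{\varphi(i)}-x_{\varphi(i-1)}|\le K\int_{x_{i-1}}^{x_i}|q|\le\begin{cases}K\delta_i&\text{always},\\K\delta_i^2&\text{if $i$ is critical}.\end{cases}$$

Start at an index with $\delta_i=m$, follow at most $n-1$ arrows to a critical index, and then follow one more arrow. We obtain

$$m\le K(K^{n-1}m)^2.$$

So $m\ge K^{1-2n}>\varepsilon$, and by (4) all the $r_i$ are equal. This completes the proof of Theorem 1. ∎

## 6. Free group automorphisms

A *train track map* is a continuous self-map of a finite connected graph that sends vertices to vertices and whose iterates are all locally injective inside each edge. It is *ergodic* if its transition matrix is irreducible. If it is a homotopy equivalence, it represents an outer automorphism of the free fundamental group.

**Theorem 2** (Thurston [T, Theorem 1.6]; see also [D+]). *For $\lambda>1$, the number $\log\lambda$ is the entropy of an ergodic train track representative of an outer automorphism of a free group if and only if $\lambda$ is weak Perron.*

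We use one more standard fact: a surjective endomorphism of a finitely generated free group is an automorphism.

*Proof.* Necessity follows from (E2). Conversely, let $\lambda$ be weak Perron and take the data of Lemma 2.

Let $\Gamma$ have a centre $o$ and a tip $p_x$ for each $x\in V$. Join $o$ to $p_x$ by four edges $a_x,b_x,c_x,d_x$, each of length $x$. A bar denotes reversal of a path.

Equation (1) for the pair $0<x$ reads $\lambda^Nx=x'+2\sum n_zz$. Let $U_x$ be a product of loops $a_z\bar b_z$, in any order, with $n_z$ factors for each $z\ne x$ and $n_x-1$ factors for $z=x$. Define $g(o)=o$, $g(p_x)=p_{x'}$, and

$$\begin{aligned}
g(a_x)&=a_x\,\bar c_x\,U_x\,a_{x'},\\
g(b_x)&=b_x\,\bar a_x\,\bar U_x\,b_{x'},\\
g(c_x)&=c_x\,\bar d_x\,U_x\,c_{x'},\\
g(d_x)&=b_x\,\bar c_x\,U_x\,a_{x'}.
\end{aligned}$$

Each of these paths has length $\lambda^Nx$.

*The map $g$ is a train track map.* Call an edge path *legal* if consecutive edges always carry different letters, these letters are never $\{a,d\}$ at a tip, and they are never $\{b,d\}$ at the centre. Legal paths do not backtrack, and the four paths above are legal.

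The first letters of the four paths are $a,b,c,b$, and their last letters are $a,b,c,a$. So where two edges meet legally, their images meet in two different letters from $\{a,b,c\}$, which is legal. Thus $g$ sends legal paths to legal paths.

*The map $g$ is ergodic.* Its transition graph contains the cycle $a_x\to c_x\to d_x\to b_x\to a_x$ for each $x$. It also contains $a_x\to a_z$ for all $z\neq x$.

*The map $g$ is a homotopy equivalence.* The loops $a_x\bar b_x$, $c_x\bar a_x$ and $c_x\bar d_x$ generate $\pi_1(\Gamma,o)$. Let $H$ be the image of $g_*$. In $\pi_1(\Gamma,o)$ we have

$$\begin{aligned}
g_*(a_x\bar d_x)&=a_x\bar b_x,\\
g_*(b_x\bar a_x)&=(b_x\bar a_x)\,\bar U_x\,(b_{x'}\bar a_{x'})\,\bar U_x\,(c_x\bar a_x),\\
g_*(c_x\bar a_x)&=(c_x\bar d_x)\,U_x\,(c_{x'}\bar a_{x'})\,\bar U_x\,(c_x\bar a_x).
\end{aligned}$$

The first identity puts every $a_x\bar b_x$, and hence every $U_x$, in $H$. The second then puts every $c_x\bar a_x$ in $H$, and the third puts every $c_x\bar d_x$ in $H$. So $g_*$ is surjective and is therefore an automorphism.

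*Taking the $N$th root.* Join $N$ copies $\Gamma_0,\dots,\Gamma_{N-1}$ of $\Gamma$ at their centres, and multiply the lengths in $\Gamma_k$ by $\lambda^k$. Let $F$ map $\Gamma_k$ to $\Gamma_{k+1}$ by the natural identification for $k<N-1$, and map $\Gamma_{N-1}$ to $\Gamma_0$ by $g$.

On each copy, $F^N$ acts as $g$. Hence $F^N$, and so also $F$, induces an automorphism of the fundamental group. Every iterated $F$-image of an edge is a copy of a legal path, so $F$ is a train track map. It is ergodic because $g$ is ergodic and $F$ permutes the copies cyclically. Finally, $F$ multiplies every edge length by $\lambda$, so $h(F)=\log\lambda$. ∎

## References

[ALM] L. Alsedà, J. Llibre and M. Misiurewicz, *Combinatorial Dynamics and Entropy in Dimension One*, 2nd ed., World Scientific, 2000.

[BMS] A. Bonifant, J. Milnor and S. Sutherland, *The W. Thurston algorithm applied to real polynomial maps*, arXiv:2005.07800.

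[D+] R. Dickmann, G. Domat, T. Hill, S. Kwak, C. Ospina, P. Patel and R. Rechkin, *Thurston's theorem: entropy in dimension one*, arXiv:2209.15102.

[HS] P. Hartman and G. Stampacchia, *On some non-linear elliptic differential-functional equations*, Acta Math. 115 (1966), 271–310.

[L] D. Lind, *The entropies of topological Markov shifts and a related class of algebraic integers*, Ergodic Theory Dynam. Systems 4 (1984), 283–300.

[MS] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[RZ] A. Rafiqi and A. Zeytin, *Thurston's legacy at the interface of surface dynamics, train tracks, and arithmetic*, arXiv:2610.13347.

[T] W. P. Thurston, *Entropy in dimension one*, in *Frontiers in Complex Dynamics*, Princeton University Press, 2014; arXiv:1402.2008. Theorem numbers refer to the arXiv version.

[vS] S. van Strien, *Thurston algorithm for real entire maps: existence and uniqueness*, arXiv:2611.07818.

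[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
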